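# A short proof of the existence of exactly two interface modes at a quadratic band degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiu and Zhang proved that exactly two interface modes bifurcate from a quadratic band degeneracy of a gyromagnetic photonic crystal when the magnetic field is reversed across a sharp interface. We give a short, self-contained proof. One resolvent identity compares the interface operator with a two-component difference operator on $\mathbb Z$, whose eigenvalues come from a $2\times2$ computation. The proof needs fewer hypotheses than the original and gives a rate of convergence.

## 1. The result

### Setting

Let $A$ and $B$ be bounded, measurable, $\mathbb Z^2$-periodic $2\times2$ matrix functions. We assume that $A$ is real symmetric and uniformly positive definite, and that $B$ is Hermitian with purely imaginary entries. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$. Put
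$$
\Omega=\mathbb R\times(-\tfrac12,\tfrac12),\qquad V=\{u\in H^1(\Omega):u(\cdot,\tfrac12)=-u(\cdot,-\tfrac12)\}.
$$
For small $\delta\ge0$, the *interface operator* $L_\delta$ is the self-adjoint operator in $L^2(\Omega)$ with form
$$
\ell_\delta(u,v)=\int_\Omega\big(A+\delta\operatorname{sgn}(x_1)B\big)\nabla u\cdot\overline{\nabla v},\qquad u,v\in V. \tag{1}
$$
The two *bulk operators* are obtained by replacing $\operatorname{sgn}(x_1)$ with $+1$ or $-1$.

Let $Q=(0,1)\times(-\frac12,\frac12)$. For $|p|\le\pi$, let $L(p)$ be the operator in $L^2(Q)$ with form $\int_QA\nabla\phi\cdot\overline{\nabla\psi}$ on
$$
V_p=\{\phi\in H^1(Q):\ \phi(\cdot,\tfrac12)=-\phi(\cdot,-\tfrac12),\ \ \phi(1,\cdot)=-e^{ip}\phi(0,\cdot)\}.
$$
This is the Bloch operator at quasimomentum $(\pi+p,\pi)$. Put $w(\phi,\psi)=\int_QB\nabla\phi\cdot\overline{\nabla\psi}$. We make three hypotheses.

- **(H1)** $\lambda_*$ is an eigenvalue of $L(0)$ of multiplicity two. It is not an eigenvalue of $L(p)$ for $0<|p|\le\pi$.
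- **(H2)** As $p\to0$, the two eigenvalues of $L(p)$ near $\lambda_*$ are
$$\lambda_1(p)=\lambda_*-ap^2+O(|p|^3),\qquad \lambda_2(p)=\lambda_*+bp^2+O(|p|^3),\qquad a,b>0.$$
- **(H3)** $m:=\max\{|w(\phi,\phi)|:\ \phi\in\ker(L(0)-\lambda_*),\ \|\phi\|_{L^2(Q)}=1\}>0$.

The indices $1,2$ are only labels: there may be other bands below these two. Define
$$
E_-=-m\sqrt{\frac a{a+b}},\qquad E_+=m\sqrt{\frac b{a+b}},
$$
$$
q(E,y)=m^2+(ay+E)(by-E),\qquad G=\{E\in\mathbb R:\ q(E,y)>0\text{ for all }y\ge0\}.
$$
Since $q$ is concave in $E$ and tends to $+\infty$ with $y$, locally uniformly in $E$, the set $G$ is an open interval. It is contained in $(-m,m)$, with equality if $a=b$. It contains $E_+$, because
$$q(E_+,y)=\tfrac ab(by-E_+)^2+(a+b)E_+y .$$
It contains $E_-$ by the symmetry $(a,b,E)\mapsto(b,a,-E)$.

**Theorem.** *Assume (H1)–(H3). Let $I\subset G$ be a compact interval with $E_\pm$ in its interior. For all sufficiently small $\delta>0$:*

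1. *The bulk operators have no spectrum in $\lambda_*+\delta I$.*
2. *The spectrum of $L_\delta$ in $\lambda_*+\delta I$ consists of exactly two eigenvalues. Both are simple, and they equal $\lambda_*+\delta E_\pm+O(\delta^{3/2})$.*

### The theorem of Qiu and Zhang

In [1], $A=(1+c\chi)\mathrm{Id}$ and $B=\chi\sigma_2$, where $\chi$ is the indicator function of a $C_{4v}$-symmetric periodic array of inclusions. Their operator $\mathcal L^{inter}|_{L^2_\pi(\Omega)}$ is $L_\delta$. Parts (1)–(3) of their Assumption 1.4 imply (H1) and (H2), with $a=b=\gamma_*/2$.

By part (4), their normalized Bloch modes $u_1,u_2$ are respectively even and odd in $x_2$. The reflection $x_2\mapsto-x_2$ changes the sign of $w$, so $w(u_j,u_j)=0$. Their coupling constant is $t_*=-w(u_1,u_2)$, and hence $m=|t_*|$. Taking $I=[-c_0|t_*|,c_0|t_*|]$ gives their main theorem.

**Corollary** ([1, Theorem 1.10]). *Under the assumptions of [1], let $t_*\ne0$ and $1/\sqrt2<c_0<1$. For small $\delta>0$, the interface operator has exactly two eigenvalues in the bulk gap $(\lambda_*-c_0|t_*|\delta,\ \lambda_*+c_0|t_*|\delta)$. They are simple and equal $\lambda_*\pm|t_*|\delta/\sqrt2+O(\delta^{3/2})$.*

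### Previous work

The only earlier proof of this count that I know is the one in [1]. It uses fifth-order expansions of Bloch modes, a limiting absorption principle at the degenerate energy, energy-flux identities, Green function asymptotics, layer potentials and Gohberg–Sigal theory. It locates the eigenvalues up to $o(\delta)$. Recent work on sharp interfaces at Dirac points also uses boundary integral equations [2].

For slowly varying domain walls, edge states at Dirac points were constructed by Fefferman, Lee-Thorp and Weinstein [3]. They were characterized through resolvent expansions by Drouot [4] and by Drouot and Weinstein [5]. Chaban, Marzuola and Weinstein [6] treat slowly varying walls at quadratic degeneracies by multiple-scale analysis, and obtain an effective matrix Schrödinger operator. Bulk–interface theorems such as [7] compute a topological index, not the number of eigenvalues at a fixed quasimomentum.

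I borrow the strategy of comparing resolvents from [4, 5]. Estimate (4) below is a threshold approximation in the spirit of Birman and Suslina [8].

### What is new

The new step is to multiply the two Bloch modes by amplitudes that are **constant on each cell**. The resulting functions may jump between cells, but the perturbation is a sum of integrals over cells, so it is still defined on them. Its compression to these functions is *exactly* $\pm\delta m\sigma_1$ on each cell. The sharp interface therefore needs no analysis, and the only asymptotic estimate for the PDE concerns the unperturbed periodic operator. None of the tools of [1] listed above is used.

The result is also stronger than that of [1]. It needs no point symmetry, no equality of the two curvatures and no condition on quartic terms. It allows bounded measurable coefficients, and it improves the error from $o(\delta)$ to $O(\delta^{3/2})$.

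Throughout, $C$ and $c$ denote positive constants independent of $\delta$ and $p$.

## 2. The two Bloch modes

We use the Rellich–Kato theorem [9, Ch. VII, §§3–4]. It says that for an analytic family of closed semibounded symmetric forms with fixed domain, the eigenvalues issuing from an isolated eigenvalue of finite multiplicity, and orthonormal eigenvectors for them, can locally be chosen analytic in the parameter.

**Lemma 1.** *There is an $L^2$-orthonormal basis $\phi_1,\phi_2$ of $\ker(L(0)-\lambda_*)$ in which $w$ has matrix $m\sigma_1$, and such that $\lambda_j(p)$ has a normalized eigenfunction $\phi_j(p)=\phi_j+O(|p|)$ in $H^1(Q)$.*

*Proof.* The forms of $\tilde L(p)=e^{-ipx_1}L(p)e^{ipx_1}$ have the fixed domain $V_0$ and are polynomial in $p$. So near $p=0$ there are analytic orthonormal eigenfunctions $\psi_j(p)$ for $\lambda_j(p)$. They are analytic in $H^1(Q)$ as well, because $\psi_j=(\lambda_j+1)(\tilde L(p)+1)^{-1}\psi_j$ and this inverse is analytic as a map $V_0^*\to V_0$. Put $\phi_j(p)=e^{ipx_1}\psi_j(p)$ and $\phi_j=\phi_j(0)$.

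Since $A$ is real, $\overline{\phi_j(p)}$ is an eigenfunction of $L(-p)$ with eigenvalue $\lambda_j(p)$. For small $p\neq0$, (H2) forces it to be a multiple of $\phi_j(-p)$. Letting $p\to0$ shows that $\phi_j$ is a constant multiple of a real function. As $B$ is antisymmetric, $w(\phi_j,\phi_j)=0$. Hence $|w(\phi_1,\phi_2)|=m$, and multiplying $\phi_2(p)$ by a constant phase gives $w(\phi_1,\phi_2)=m$. ∎

## 3. Comparison with a difference operator

In this section we allow $\operatorname{sgn}(x_1)$ in (1) to be replaced by any function equal to a constant $s_n\in[-1,1]$ on each interval $(n,n+1)$. This covers the interface and bulk operators at once.

Identify a function $u$ on $\Omega$ with the sequence $u_n(x)=(-1)^nu(x_1+n,x_2)$, $x\in Q$. Then $L^2(\Omega)=\ell^2(\mathbb Z;L^2(Q))$. Define an isometry
$$
J:\ell^2(\mathbb Z;\mathbb C^2)\to L^2(\Omega),\qquad (JF)_n=F_n^1\phi_1+F_n^2\phi_2 .
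$$
On $\ell^2(\mathbb Z;\mathbb C^2)$, with $(\Delta F)_n=F_{n+1}-2F_n+F_{n-1}$ and $(sF)_n=s_nF_n$, define
$$
h_0=\begin{pmatrix}a\Delta&0\\0&-b\Delta\end{pmatrix},\qquad h=h_0+\delta m\,s\,\sigma_1 .
$$

**Proposition 2.** *For small $\delta>0$, in the operator norm on $L^2(\Omega)$,*
$$
\big\|(L_\delta-\lambda_*-i\delta)^{-1}-J(h-i\delta)^{-1}J^*\big\|\le C\delta^{-1/2}.
$$

*Proof.* **Step 1: the spaces.** Let $X=\ell^2(\mathbb Z;H^1(Q))$, where $H^1(Q)$ has the squared norm $\int_Q(A\nabla\phi\cdot\overline{\nabla\phi}+|\phi|^2)$. No matching between cells is imposed. We have $X\subset L^2(\Omega)\subset X^*$, where $X^*$ is the antidual. The space $V$ is the closed subspace of $X$ defined by antiperiodicity in $x_2$ and the conditions $u_n(1,\cdot)=-u_{n+1}(0,\cdot)$.

The map $J$ is bounded into $X$, so $J^*$ extends boundedly to $X^*$. Define a bounded operator $W:X\to X^*$ by $\langle Wu,v\rangle=\sum_ns_nw(u_n,v_n)$. Then $\ell_\delta(u,v)=\ell_0(u,v)+\delta\langle Wu,v\rangle$ on $V$. Lemma 1 gives the exact identity
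$$
J^*WJ=m\,s\,\sigma_1. \tag{2}
$$

Put $z=\lambda_*+i\delta$. For $f\in X^*$, let $Rf$ be the solution $u\in V$ of
$$\ell_\delta(u,v)-z(u,v)=\langle f,v\rangle\qquad\text{for all }v\in V.$$
Taking real and imaginary parts shows that $|\ell_\delta(u,u)-z(u,u)|\ge c\delta\|u\|_X^2$ on $V$. By the Lax–Milgram lemma, $R$ is well defined and
$$
\|R\|_{X^*\to X}\le C/\delta. \tag{3}
$$
On $L^2(\Omega)$ it agrees with $(L_\delta-z)^{-1}$. Define $R_0$ in the same way from $\ell_0$, with the same $z$. Put $r=(h-i\delta)^{-1}$ and $r_0=(h_0-i\delta)^{-1}$.

**Step 2: the periodic operator.** We claim that
$$
\|R_0-Jr_0J^*\|_{X^*\to X}\le C\delta^{-1/2}. \tag{4}
$$
Take Fourier series, $\hat u(p)=\sum_ne^{-ipn}u_n$. An element $u\in X$ lies in $V$ exactly when $\hat u(p)\in V_p$ for almost every $p$. So $R_0$ and $Jr_0J^*$ act at each $p$ by
$$
f\mapsto\sum_k\frac{\langle f,\phi_k(p)\rangle\,\phi_k(p)}{\lambda_k(p)-z}
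\qquad\text{and}\qquad
f\mapsto\sum_{j=1,2}\frac{\langle f,\phi_j\rangle\,\phi_j}{\mu_j(p)-i\delta}, \tag{5}
$$
respectively. Here $(\lambda_k(p),\phi_k(p))$ runs over an orthonormal eigenbasis of $L(p)$, and
$$\mu_1(p)=-a(2-2\cos p),\qquad \mu_2(p)=b(2-2\cos p).$$
By Plancherel's theorem, it suffices to bound the difference of the two maps (5) from $H^1(Q)^*$ to $H^1(Q)$, uniformly in $p$.

The functions $\phi_k(p)/\sqrt{1+\lambda_k(p)}$ are orthonormal in $H^1(Q)$. Hence any part of the first sum has norm at most the supremum of $(1+\lambda_k(p))/|\lambda_k(p)-z|$ over its terms. In particular, eigenvalues at distance at least $c$ from $\lambda_*$ contribute $O(1)$ in total.

Fix a small $p_0>0$. For $|p|\ge p_0$, all eigenvalues are at such a distance, by (H1), continuity in $p$ and compactness. The second sum is then $O(1)$ too.

For $|p|<p_0$, only the terms $k=1,2$ remain. For $j=1,2$, the two numerators in (5) differ by $O(|p|)$ in operator norm, by Lemma 1. By (H2), the two denominators differ by $O(|p|^3)$, and both have modulus at least $c(p^2+\delta)$. The difference of the two terms is therefore at most
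$$
\frac{C|p|}{p^2+\delta}+\frac{C|p|^3}{(p^2+\delta)^2}\le C\delta^{-1/2}.
$$
This proves (4).

**Step 3: the perturbation.** The definitions of $R$ and $R_0$ give $R_0f=R(f+\delta WR_0f)$. By (2), $r=r_0-\delta r_0J^*WJr$. These two resolvent identities yield
$$
(1-\delta RW)R_0=R,\qquad Jr_0J^*(1-\delta WJrJ^*)=JrJ^*.
$$
Consequently
$$
\begin{aligned}
(1-\delta RW)\,(R_0-Jr_0J^*)\,(1-\delta WJrJ^*)
&=R(1-\delta WJrJ^*)-(1-\delta RW)JrJ^*\\
&=R-JrJ^*.
\end{aligned}
$$
By (3) and $\|r\|\le1/\delta$, the two outer factors on the left are bounded uniformly in $\delta$, on $X$ and $X^*$ respectively. So (4) gives $\|R-JrJ^*\|_{X^*\to X}\le C\delta^{-1/2}$, which implies the proposition. ∎

## 4. The spectrum of the difference operator

**Lemma 3.** *Let $I$ be as in the Theorem.*

1. *If $s\equiv1$ or $s\equiv-1$, then $h/\delta$ has no spectrum in $G$.*
2. *If $s_n=1$ for $n\ge0$ and $s_n=-1$ for $n<0$, then for small $\delta$ the spectrum of $h/\delta$ in $I$ consists of two simple eigenvalues $E_\pm+O(\delta)$.*

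*Proof.* For $s\equiv\pm1$, the operator $h/\delta-E$ is a Fourier multiplier. Its symbol has determinant $-q\big(E,(2-2\cos p)/\delta\big)$, which does not vanish for $E\in G$. This proves part 1.

In part 2, $h$ is a finite-rank perturbation of a direct sum of half-line truncations of the two operators in part 1. By Weyl's theorem, $h/\delta$ has no essential spectrum in $G$. It remains to solve $hF=\delta EF$ in $\ell^2$ for $E\in I$. This equation reads
$$
(\Delta F)_n=\begin{cases}\delta KF_n,&n\ge0,\\ \delta\,\sigma_3K\sigma_3F_n,&n\le-1,\end{cases}
\qquad K=\begin{pmatrix}E/a&-m/a\\ m/b&-E/b\end{pmatrix}. \tag{6}
$$

*Decaying solutions.* We have $\det(K+y)=q(E,y)/(ab)>0$ for $y\ge0$. So $K$ has no eigenvalue in $(-\infty,0]$, and neither does $\delta K(4+\delta K)^{-1}$. Let $T$ be the principal square root of the latter matrix. The eigenvalues of $T$ have positive real part, and they are real or complex conjugate. Hence $\operatorname{tr}T>0$ and $\det T>0$.

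The matrix $Z=(1-T)(1+T)^{-1}$ has spectral radius less than one. It is invertible because $1-T^2=4(4+\delta K)^{-1}$, and
$$
Z+Z^{-1}-2=4T^2(1-T^2)^{-1}=\delta K.
$$
The solutions $(F_n)_{n\ge-1}$ of the first line of (6) are therefore $Z^n\alpha+Z^{-n}\beta$ with $\alpha,\beta\in\mathbb C^2$. Such a solution is square summable exactly when $\beta=0$. This means $F_0=ZF_{-1}$, or equivalently
$$
F_{-1}-F_0=T(F_{-1}+F_0).
$$
In the same way, a solution $(F_n)_{n\le0}$ of the second line is square summable exactly when
$$
F_0-F_{-1}=\sigma_3T\sigma_3(F_{-1}+F_0).
$$
Thus $F\mapsto F_{-1}+F_0$ is an isomorphism from $\ker(h-\delta E)$ onto the kernel of
$$T+\sigma_3T\sigma_3=2\operatorname{diag}(T_{11},T_{22}).$$

*The zeros of $T_{jj}$.* By the Cayley–Hamilton theorem, $(\operatorname{tr}T)\,T=T^2+\det T$. Write $T^2=\frac\delta4S$, where $S=K(1+\delta K/4)^{-1}$. Then $T_{jj}=0$ exactly when
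$$
\Phi_j(E,\delta):=S_{jj}+\sqrt{\det S}=0.
$$
The functions $\Phi_j$ are real and smooth near $I\times\{0\}$, and
$$
\Phi_1(E,0)=\frac Ea+\sqrt{\frac{m^2-E^2}{ab}},\qquad
\Phi_2(E,0)=-\frac Eb+\sqrt{\frac{m^2-E^2}{ab}}.
$$
The first vanishes only at $E_-$, where its derivative is positive. The second vanishes only at $E_+$, where its derivative is negative. By the implicit function theorem and compactness of $I$, each $\Phi_j(\cdot,\delta)$ has exactly one zero in $I$ for small $\delta$. These zeros are $E_-+O(\delta)$ and $E_++O(\delta)$. They are distinct, so each is a simple eigenvalue of $h/\delta$. ∎

## 5. Proof of the Theorem

Put $\zeta(E)=(E-i)^{-1}$ and
$$
N_0=J\,\zeta(h/\delta)\,J^*,\qquad N_1=\zeta\big((L_\delta-\lambda_*)/\delta\big),\qquad N_t=(1-t)N_0+tN_1 .
$$
By Proposition 2, $\|N_1-N_0\|\le\varepsilon:=C\delta^{1/2}$. Since $J$ is an isometry, $N_0$ is unitarily equivalent to $\zeta(h/\delta)\oplus0$. In particular it is normal, so $\|(N_0-\xi)^{-1}\|=1/\operatorname{dist}(\xi,\sigma(N_0))$. A Neumann series gives
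$$
\sigma(N_t)\subset\{\xi:\operatorname{dist}(\xi,\sigma(N_0))\le\varepsilon\},\qquad 0\le t\le1. \tag{7}
$$

Choose a compact interval $I'\subset G$ with $I$ in its interior, and apply Lemma 3 to $I'$. The compact set $\Sigma=\overline{\zeta(\mathbb R\setminus I')}$ contains $0$, does not depend on $\delta$, and has positive distance from $\zeta(I)$.

For the bulk operators, $\sigma(N_0)\subset\Sigma$. By (7), $\sigma(N_1)$ misses $\zeta(I)$ for small $\delta$. This is part 1.

For the interface operator, $\sigma(N_0)$ consists of a subset of $\Sigma$ and two simple eigenvalues $\zeta_\pm=\zeta(E_\pm)+O(\delta)$. For small $\delta$, (7) shows that $\sigma(N_1)\cap\zeta(I)$ lies in the two disjoint discs $|\xi-\zeta_\pm|<2\varepsilon$. It also shows that the boundary circles miss $\sigma(N_t)$ for every $t\in[0,1]$.

The Riesz projection of $N_t$ for either disc is then norm continuous in $t$. Its rank is constant, and equals one at $t=0$. So each disc contains exactly one point of $\sigma(N_1)$, and that point is a simple eigenvalue.

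Finally, $\zeta^{-1}(\xi)=i+1/\xi$ is Lipschitz near $\zeta(E_\pm)$. The two points therefore correspond to simple eigenvalues $E_\pm+O(\delta^{1/2})$ of $(L_\delta-\lambda_*)/\delta$. These lie in the interior of $I$, and there is no other spectrum in $I$. This is part 2. ∎

## 6. Two remarks on the hypotheses

Neither remark is used above.

**The labelling of the bands.** In [1] the touching bands are called the first and second. These names should be read as labels, because the symmetry assumed there is incompatible with (H2) for the two *lowest* bands.

Indeed, Assumption 1.4(4) of [1] makes $u_1$ odd and $u_2$ even in $x_1$. By antiperiodicity, $u_1$ vanishes for $x_1\in\mathbb Z$ and $u_2$ vanishes for $x_1\in\mathbb Z+\frac12$. So $e^{ip\lfloor x_1\rfloor}u_1$ and $e^{ip\lfloor x_1+1/2\rfloor}u_2$ belong to $V_p$. Both have Rayleigh quotient $\lambda_*$. Having opposite parity in $x_2$, they are orthogonal both in $L^2$ and for the form. By the min–max principle, the second lowest eigenvalue of $L(p)$ is at most $\lambda_*$ for every $p$, so it cannot curve upward. This is why the Theorem is stated and proved for an arbitrary pair of bands.

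**The hypotheses (H1)–(H3) can be satisfied.** Take $A=\operatorname{diag}(\alpha(x_1),\alpha(x_2))$ with $\alpha(x)=1+\eta\cos2\pi x$ and $\eta>0$ small. Let $\nu_k$ be the band functions of $-\partial\alpha\partial$ on the line. The eigenvalues of $L(p)$ are $\nu_j(\pi+p)+\nu_k(\pi)$.

First-order perturbation theory gives $\nu_{1,2}(\pi)=\pi^2(1\mp\eta/2)+O(\eta^2)$, with eigenfunctions tending in $H^1$ to $\sqrt2\cos\pi x$ and $\sqrt2\sin\pi x$. Also $\nu_3(\pi)\to9\pi^2$. In one dimension, each edge of an open gap is a nondegenerate extremum attained at a single quasimomentum [10]. So (H1) and (H2) hold with $\lambda_*=\nu_1(\pi)+\nu_2(\pi)$.

Let $B=\sigma_2$ on a small disc $D$ centred at $(\frac12,\frac12)$ and on its translates, and $B=0$ elsewhere. As $\eta\to0$,
$$
m\to4\pi^2\int_D\big(\sin^2\pi x_1\sin^2\pi x_2-\cos^2\pi x_1\cos^2\pi x_2\big)\,dx>0,
$$
so (H3) holds as well.
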